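\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\mathbb P}}

\title{Sharp Coherence Thresholds for Orthogonal Repeated Averaging}
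\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_T$ be a product of $T$ rotations by $\pi/4$ in uniformly chosen coordinate planes of $\R^d$, the walk known as orthogonal repeated averaging (ORA). Chiclana recently proved that, for some constant $C$, all entries of $Q_T$ are at most $8\sqrt{\log d/d}$ in modulus with probability at least $1-d^{-2}$ once $T\ge Cd\log d$. We determine the largest entry of $Q_T$ at all times, up to a factor $1+o(1)$. It has a cutoff, with a window of order $d$, at
\[
T_*=(2.663\ldots)\,d\log d-(2.32\ldots)\,d\log\log d.
\]
After the window it obeys the same Gumbel law as the largest entry of a Haar orthogonal matrix, and we find its law inside the window as well. We also obtain the optimal constants for every polynomial failure probability. For $d^{-2}$, they are $3.947\ldots$ in place of $C$ and $2\sqrt2$ in place of $8$. These results hold, with explicit constants, for every nondegenerate law of the angle, including the Kac walk. Finally, we show that the threshold for parallel ORA is $\log_2(d\log d)+O(1)$ rounds, and we compute the limiting profile.
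\end{abstract}

\maketitle

\section{Introduction}

Many fast Johnson--Lindenstrauss embeddings apply a structured orthogonal matrix and then sample coordinates \cite{AC,KW}. The number of coordinates that must be kept is controlled by the \emph{coherence} $\norm Q_\infty=\max_{i,j}|Q_{ij}|$ of that matrix. The natural benchmark is a Haar matrix $Q\in O(d)$. Its coherence is $(2+o(1))\sqrt{\log d/d}$, and Jiang \cite{Jiang} proved the finer statement
\begin{equation}\label{eq:gumbel}
\Pp\left\{d\norm Q_\infty^2-4\log d+\log\log d\le y\right\}\longrightarrow
\exp\left(-\frac{e^{-y/2}}{\sqrt{2\pi}}\right)\qquad\text{for every }y\in\R.
\end{equation}

Jain, Pillai, Sah, Sawhney, and Smith \cite{JPSSS} built embeddings from products of random plane rotations. Fix a law $\nu$ of an angle $\theta$ with $\sin2\theta\neq0$ almost surely. An \emph{update} rotates a uniform ordered pair of distinct coordinates by an independent angle with law $\nu$. A \emph{walk of length $T$} is a product $Q_T=R_T\cdots R_1$ of independent updates. A uniform angle gives the Kac walk, and the fixed angle $\pi/4$ gives orthogonal repeated averaging (ORA). It is shown in \cite{JPSSS} that the coherence is $O(\sqrt{\log d/d})$ after $O(d\log d)$ Kac updates, and after $O(d\log d\log\log d)$ ORA updates. Chiclana \cite[Theorem~1.1]{Chiclana} removed the extra factor: for an unspecified constant $C$ and large $d$, ORA satisfies
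\begin{equation}\label{eq:chiclana}
\Pp\left\{\norm{Q_T}_\infty>8\sqrt{\frac{\log d}{d}}\right\}\le d^{-2}\qquad\text{for }T\ge Cd\log d.
\end{equation}

We locate the transition exactly, and we show that it leads directly to the Haar law \eqref{eq:gumbel}. For $q>0$ and $M\ge0$, define
\[
\psi(q)=1-\E\left(|\cos\theta|^q+|\sin\theta|^q\right),\qquad
C_M=\min_{q>2}\frac{q+2+2M}{4\psi(q)}.
\]
Let $q_*$ be the minimizer for $M=0$, and set
\[
T_*=C_0\,d\log d-\frac{q_*+1}{4\psi(q_*)}\,d\log\log d .
\]
We call $\nu$ \emph{arithmetic with span $h>0$} if $h$ is the largest number such that $\log|\cos\theta|$ and $\log|\sin\theta|$ lie in $h\Z$ almost surely. In that case, $\lfloor u\rfloor_\nu$ denotes the largest integer power of $e^h$ not exceeding $u$. Otherwise, $\lfloor u\rfloor_\nu=u$.

\begin{theorem}\label{thm:cutoff}
Let $Q_T$ be a walk of length $T=T_*+s_d\,d$, and let $d\to\infty$.
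\begin{enumerate}
\item If $s_d\to-\infty$, then $\sqrt{d/\log d}\,\norm{Q_T}_\infty\to\infty$ in probability.
\item If $s_d\to+\infty$, then $Q_T$ satisfies \eqref{eq:gumbel}.
\item If $s_d\to s\in\R$, then the L\'evy distance between the laws of $\sqrt{d/\log d}\,\norm{Q_T}_\infty$ and
\[
\max\left\{2,\ \sqrt{\frac d{\log d}}\left\lfloor F\,e^{-2s\psi(q_*)/q_*}\sqrt{\frac{\log d}{d}}\right\rfloor_\nu\right\}
\]
tends to zero. Here $\Pp\{F\le x\}=\exp(-\kappa_*x^{-q_*})$ for $x>0$, and the constant $\kappa_*>0$ is given by \eqref{eq:kappa}.
\end{enumerate}
\end{theorem}

For ORA, $\psi(q)=1-2^{1-q/2}$, and $\lfloor\cdot\rfloor_\nu$ rounds down to a power of $\sqrt2$. Differentiation gives
\[
C_M=\frac{\rho_M}{2\log2},\qquad\text{where }\rho_M>1\text{ solves }\rho=1+\log(2^{M+2}\rho).
\]
Thus $C_0=2.663\ldots$, $q_*=5.769\ldots$, and $C_2=3.947\ldots$. For the Kac walk, $C_0\approx5.33$.

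A polynomially small failure probability, as in \eqref{eq:chiclana}, requires a longer walk and a larger constant. Our second result determines both.

\begin{theorem}\label{thm:tails}
Fix $M,C,K>0$. If $C>C_M$ and $K>\sqrt{4+2M}$, then, for all large $d$ and all $T\ge Cd\log d$,
\begin{equation}\label{eq:tails}
\Pp\left\{\norm{Q_T}_\infty>K\sqrt{\frac{\log d}{d}}\right\}\le d^{-M}.
\end{equation}
If $C<C_M$ or $K<\sqrt{4+2M}$, then \eqref{eq:tails} fails at $T=\lceil Cd\log d\rceil$ for all large $d$.
\end{theorem}

In particular, \eqref{eq:chiclana} holds with $C=4$ and with $3$ in place of $8$. It is false for $C=3.9$, whatever constant replaces $8$.

We next consider \emph{parallel ORA}, the fixed-angle version of the parallel Kac walk of Lu, Qin, Song, Yao, and Zhao \cite{LQSYZ}. Here $d$ is even, and one round splits the coordinates uniformly into $d/2$ ordered pairs and rotates each pair by $\pi/4$. By \cite[Theorem~1.3]{Chiclana}, the product $Q_T^{\mathrm{par}}$ of $T$ rounds has coherence $O(\sqrt{\log d/d})$ when $T\ge C\log d$. In this model the profile of the transition is deterministic. Set $\varphi(0)=\infty$, $\varphi(\infty)=2$, and
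\[
\varphi(\gamma)=\inf_{y>0}\frac{2+\gamma(\cosh y-1)}{y\sqrt\gamma}\qquad\text{for }0<\gamma<\infty.
\]
This function decreases continuously and strictly from $\infty$ to $2$.

\begin{theorem}\label{thm:parallel}
Let $d\to\infty$ through even values, and suppose that $2^T/(d\log d)\to\gamma\in[0,\infty]$. Then
\[
\sqrt{\frac d{\log d}}\,\norm{Q_T^{\mathrm{par}}}_\infty\longrightarrow\varphi(\gamma)\qquad\text{in probability.}
\]
\end{theorem}

Thus parallel ORA has coherence of order $\sqrt{\log d/d}$ exactly when $T\ge\log_2(d\log d)-O(1)$.

Theorem~\ref{thm:cutoff} comes from a description of the coherence that is valid at every time. A \emph{path} from $j$ to $i$ is a sequence $j=i_0,i_1,\ldots,i_T=i$ whose \emph{weight} $\prod_{k}|(R_k)_{i_ki_{k-1}}|$ is positive. Each entry of $Q_T$ is a signed sum of path weights. Let $H_T$ be the largest weight of any path. For ORA, $H_T=2^{-k/2}$, where $k$ is the least number of rotations met by a path. Set
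\[
\alpha(c)=\sup_{q\ge2}\frac{c\psi(q)-1}{q}.
\]

\begin{theorem}\label{thm:all-times}
For every sequence $T=T(d)\ge0$,
\[
\frac{\norm{Q_T}_\infty}{\max\left\{H_T,\,2\sqrt{\log d/d}\right\}}\longrightarrow1\qquad\text{in probability.}
\]
If $2T/(d\log d)\to c<\infty$, then $\log\norm{Q_T}_\infty/\log d\to-\min\{\alpha(c),1/2\}$ in probability.
\end{theorem}

Our starting point is an idea of \cite{Chiclana}: a uniform signed permutation can be inserted in the middle of the walk without changing the law of the coherence. There it is used to amplify entrywise bounds on the two halves. Near $T_*$, the halves still have entries that are too large for this. We therefore prove an amplification theorem under a hypothesis on $\ell_4$ norms, which separates the product into a Gaussian part and a few isolated large terms. An induction over blocks identifies the large terms with single paths. The same permutation then produces a Poisson limit for the heaviest paths.

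\begin{remark}
The role of the heaviest path was recognized by Jain and Mizgerd \cite{JM}. They proved that a single column of the Kac walk has total variation cutoff at about $3.8916\,d\log d$. Their constant comes from the speed of the branching random walk that we use in Section~\ref{sec:heaviest}, and the function $\psi$ appears in their work. The coherence is instead decided by the worst of $d$ dependent columns. This puts the branching random walk in its large deviation regime, and the threshold comes later. Their upper bound uses the beta--gamma structure of the uniform angle, which ORA lacks. For the cutoff of ordinary repeated averaging, see \cite{CDSZ}.
\end{remark}

Section~\ref{sec:tools} fixes notation and collects the probabilistic tools. Section~\ref{sec:amp} treats randomly permuted orthogonal products. Section~\ref{sec:paths} compares entries with path weights, and Section~\ref{sec:heaviest} finds the law of $H_T$. Theorems~\ref{thm:cutoff}, \ref{thm:tails}, and~\ref{thm:all-times} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:parallel} in Section~\ref{sec:parallel}. The moment computations are in the appendix.

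\section{Notation and preliminary results}\label{sec:tools}

\subsection{Notation}

All limits are taken as $d\to\infty$. Constants may depend on $\nu$ and on the parameters that are declared fixed. We write
\[
L=\log d,\qquad t=\frac{2T}{d},\qquad m_T(q)=\left(1-\frac{2\psi(q)}d\right)^T.
\]
Then $m_T(q)\le e^{-\psi(q)t}$, and the two sides are asymptotic when $T=O(dL)$. An event holds \emph{with high probability} if its probability tends to one. A quantity is \emph{negligible} if it is $O(d^{-M})$ for every $M$, and an event is negligible if its probability is. The symbol $\oP$ refers to convergence in probability, and $(x)_r$ is the falling factorial. Throughout, $\pi$ is a uniform permutation of $[d]=\{1,\ldots,d\}$, with $(P_\pi x)_k=x_{\pi(k)}$, and $D_\xi$ is an independent Rademacher diagonal matrix.

The function $\psi$ is smooth, increasing, and strictly concave, with $\psi(2)=0$ and $\psi(\infty)=1$. Hence
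\[
g(q)=\psi(q)-q\psi'(q)
\]
increases strictly from $g(2)<0$ to $1$. With $c_*=2C_0$, the definition of $q_*$ gives $c_*g(q_*)=1$. The function $\alpha$ is continuous and vanishes on $[0,1]$, and $\alpha(c)<1/2$ exactly when $c<c_*$. For $c>1$, the supremum defining $\alpha(c)$ is attained where $g(q)=1/c$, and it equals $c\psi'(q)$. Finally, set
\[
\Gamma(c)=\max_{q\ge2}\left(c\psi(q)-1-\frac q2\right).
\]
Then $\Gamma(c)\le c-2$, and $\Gamma(c)-M$ has the sign of $c-2C_M$ for every $M\ge0$.

\subsection{Permuted sums and Gaussian approximation}

\begin{lemma}\label{lem:perm}
\leavevmode
\begin{enumerate}
\item Let $(z_{kl})$ be a real $d\times d$ array with $|z_{kl}|\le b$ and $d^{-1}\sum z_{kl}^2\le\sigma^2$. Outside a negligible event,
\[
\Big|\sum_kz_{k\pi(k)}-\frac1d\sum_{k,l}z_{kl}\Big|\le\sigma L+bL^2.
\]
\item Let $S\subseteq[d]^2$ satisfy $|S|\le\lambda d$, and let $N=\#\{k:(k,\pi(k))\in S\}$. Then $\Pp\{N\ge r\}\le(e\lambda)^r/r!$ for $r\ge1$, and $\Pp\{N\ge2\mid\pi(k)=l\}\le2\lambda$ for $(k,l)\in S$.
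\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Corollary~10.3]{MJCFT}, applied to the centered array, a deviation of size $s$ has probability at most $2\exp(-s^2/(12\sigma^2+12bs))$. For the value in (a), this is at most $2e^{-L^2/24}$. For (b), use $\E\binom Nr\le|S|^r/(r!\,(d)_r)$ and $(d)_r\ge(d/e)^r$ for $r\le d$. Given $\pi(k)=l$, every other cell is hit with probability at most $1/(d-1)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $X_a=\sum_{k=1}^dc_{ak}\xi_k$ for $1\le a\le d^2$. Suppose that $|c_{ak}|\le L^{-4}$ and $|\E X_aX_b-\delta_{ab}|\le3L^{-3}$ for all $a,b,k$.
\begin{enumerate}
\item The variable $\max_aX_a^2-4L+\log L$ converges in law to the limit in \eqref{eq:gumbel}.
\item For fixed $K>2$, we have $\Pp\{\max_a|X_a|>K\sqrt L\}\ge d^{2-K^2/2-o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two results of Chernozhukov, Chetverikov, and Kato. Consider a sum of $n$ independent centered vectors in $\R^p$, each with coordinates bounded by $b\ge n^{-1/2}$, and suppose that the coordinates of the sum have variances in $[1/2,2]$. By \cite[Proposition~2.1]{CCK17}, the probability of any rectangle differs from its value under the Gaussian law with the same covariance by $O((b^2\log^7(pn))^{1/6})$. Next, consider two centered Gaussian vectors in $\R^p$, one with unit variances, whose covariances differ entrywise by at most $\Delta$. By \cite[Theorem~2]{CCK15}, their maxima are at Kolmogorov distance $O(\Delta^{1/3}(1\vee\log(p/\Delta))^{2/3})$.

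Applied to $(X,-X)$, these results show that $\max_a|X_a|$ is at Kolmogorov distance $O(L^{-1/6})$ from the largest modulus of $d^2$ independent standard Gaussians. The Gaussian tail asymptotics now give (a).

Kolmogorov's converse exponential inequality \cite[Lemma~8.1]{LT} gives $\Pp\{X_a>x\}\ge e^{-(1+o(1))x^2/2}$ whenever $x\to\infty$ and $x\max_k|c_{ak}|\to0$. For $a\ne b$, Hoeffding's inequality gives $\Pp\{X_a+X_b>2x\}\le e^{-(1-o(1))x^2}$. By Bonferroni's inequality, the probability in (b) is at least $d^{2-K^2/2-o(1)}-d^{4-K^2+o(1)}$.
\end{proof}

\section{Sharp amplification for permuted orthogonal products}\label{sec:amp}

In this section, $A,B\in O(d)$ are deterministic and $U=AD_\xi P_\pi B$, so that
\[
U_{ij}=\sum_{k=1}^d\xi_kA_{ik}B_{\pi(k)j}.
\]
We call the summands the \emph{terms} of $U_{ij}$. Let $Z_{ij}$ be the largest modulus of a term, and let $G^\tau_{ij}$ be the sum of the terms of modulus at most $\tau$. The array $z_{kl}=A_{ik}^2B_{lj}^2\one\{|A_{ik}B_{lj}|\le\tau\}$ has entries at most $\tau^2$ and sum at most $1$. By Lemma~\ref{lem:perm}(a), outside a negligible event for $\pi$,
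\begin{equation}\label{eq:variance}
\Var_\xi G^\tau_{ij}\le\left(d^{-1/2}+\tau L\right)^2\qquad\text{for all }i,j.
\end{equation}

We first show that an entry well above $d^{-1/2}$ is essentially a single term. This needs no hypothesis on $A$ and $B$. Write $[A]_\tau=\sum_{i,k}|A_{ik}|^q\one\{|A_{ik}|>\tau\}$.

\begin{lemma}\label{lem:jump}
Fix $q\ge2$ and $\eta,M>0$. For $\tau\ge d^{-1/2+\eta}$,
\[
\E\sum_{i,j}\left(\big||U_{ij}|-Z_{ij}\big|-\tau L^2\right)_+^q\le Cd^{-1-2\eta}[A]_\tau[B]_\tau+Cd^{-M}.
\]
\end{lemma}

\begin{proof}
Fix $i,j$, and let $S=\{(k,l):|A_{ik}B_{lj}|>\tau\}$. Then $|S|\le\tau^{-2}\le d^{1-2\eta}$. Let $N$ count the terms of modulus larger than $\tau$. By Lemma~\ref{lem:perm}(b), \eqref{eq:variance}, and Hoeffding's inequality, there is a constant $r$ such that $N\le r$ and $|G^\tau_{ij}|\le\tau L^2$ outside an event of probability $O(d^{-M-2})$. On the exceptional event we bound the summand by $1$. Otherwise,
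\[
\big||U_{ij}|-Z_{ij}\big|\le\tau L^2+rZ_{ij}\one\{N\ge2\}.
\]
By Lemma~\ref{lem:perm}(b) again,
\[
\E Z_{ij}^q\one\{N\ge2\}\le\frac{2d^{-2\eta}}d\sum_{(k,l)\in S}|A_{ik}B_{lj}|^q.
\]
On $S$, both $|A_{ik}|$ and $|B_{lj}|$ exceed $\tau$. Summing over $i,j$ proves the lemma.
\end{proof}

To reach the scale $\sqrt{L/d}$, we truncate just below $d^{-1/2}$. Set
\[
\tau_*=d^{-1/2}L^{-4},\qquad G=G^{\tau_*},\qquad \Lambda=\frac1d\,\#\{(i,j,k,l):|A_{ik}B_{lj}|>\tau_*\}.
\]
A term is \emph{large} if its modulus exceeds $\tau_*$. Thus $\Lambda$ is the expected number of large terms in the whole matrix, and $\Pp\{U\ne G\}\le\Lambda$.

\begin{theorem}\label{thm:amp}
Fix $\delta>0$. Suppose that $\norm x_4^4\le d^{-1/2-\delta}$ whenever $x$ is a row of $A$ or a column of $B$.
\begin{enumerate}
\item Outside a negligible event for $\pi$, the entries of $\sqrt d\,G$ satisfy the hypotheses of Lemma~\ref{lem:gauss}. In particular, $G$ satisfies \eqref{eq:gumbel}.
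\item If $\Lambda\le d^{o(1)}$, then there is $\zeta=\oP(\sqrt{L/d})$ such that, with high probability,
\[
\norm U_\infty=\max\left\{\norm G_\infty,\ \norm Z_\infty+\zeta\right\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix two entries $(i,j)$ and $(i',j')$, and put $x_{kl}=A_{ik}B_{lj}$ and $x'_{kl}=A_{i'k}B_{lj'}$. Then $d\,\E_\xi G_{ij}G_{i'j'}=\sum_kz_{k\pi(k)}$, where
\[
z_{kl}=d\,x_{kl}x'_{kl}\one\{|x_{kl}|,|x'_{kl}|\le\tau_*\}.
\]
By orthogonality, $\sum x_{kl}x'_{kl}=\delta_{ii'}\delta_{jj'}$. The indicator changes this sum by at most
\[
\tau_*^{-2}\sum_{k,l}\left(x_{kl}^4+(x'_{kl})^4\right)\le2L^8d^{-2\delta}.
\]
Moreover, $|z_{kl}|\le L^{-8}$ and $d^{-1}\sum z_{kl}^2\le L^{-8}$. Lemma~\ref{lem:perm}(a) and a union bound give the covariance estimate. The bound on the coefficients holds by the choice of $\tau_*$.

(b) For each $(i,j)$, at most $\tau_*^{-4}d^{-1-2\delta}=L^{16}d^{1-2\delta}$ cells satisfy $|x_{kl}|>\tau_*$. By Lemma~\ref{lem:perm}(b), the expected number of entries with two large terms is at most $2L^{16}d^{-2\delta}\Lambda=o(1)$.

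The set $J$ of entries with a large term depends only on $\pi$, and $|J|\le d^{o(1)}$ with high probability. By \eqref{eq:variance} and Hoeffding's inequality, $\max_J|G_{ij}|=\oP(\sqrt{L/d})$. In view of (a), $\norm G_\infty$ is attained outside $J$ with high probability. Outside $J$ we have $U_{ij}=G_{ij}$, while $\big||U_{ij}|-Z_{ij}\big|\le|G_{ij}|$ for an entry with exactly one large term. If $J\neq\emptyset$, then $\norm Z_\infty$ is attained on $J$, and the claim follows. If $J=\emptyset$, it holds with $\zeta=0$.
\end{proof}

\section{Large entries and single paths}\label{sec:paths}

For a walk $Q$ of length $T$, let $W^Q_{ij}$ be the largest weight of a path from $j$ to $i$, or zero if there is none. Thus $H_T=\norm{W^{Q_T}}_\infty$, and $H_T$ is nonincreasing in $T$. The weights $w$ of the paths that start at a given coordinate satisfy
\begin{equation}\label{eq:first-moment}
\sum w^2=1,\qquad \E\sum w^q=m_T(q),\qquad\text{and hence}\qquad\Pp\{H_T\ge u\}\le d\,m_T(q)u^{-q}.
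\end{equation}

Transposing an update reverses the order of its pair. Conjugating it by a signed permutation relabels the pair and possibly reverses its order. Both operations preserve the law of an update, and also that of a parallel round. This gives the following form of the symmetry argument in \cite[Section~6]{Chiclana}.

\begin{lemma}\label{lem:split}
Let $A,B$ be independent walks of lengths $T_1,T_2$. Let $\Sigma=D_\xi P_\pi$ be independent of them, and set
\[
U=A\Sigma B,\qquad W_{ij}=\max_kW^A_{ik}W^B_{\pi(k)j}.
\]
Then $\widetilde B=\Sigma B\Sigma^{-1}$ is a walk independent of $A$, so $Q=A\widetilde B$ is a walk of length $T_1+T_2$. Moreover, $U=Q\Sigma$ and $W=W^QP_\pi$. The same holds for parallel ORA.
\end{lemma}

\begin{proof}
Condition on $\Sigma$ and $A$, and conjugate each update of $B$. This preserves the law of $B$ and gives $W^{\widetilde B}=P_\pi W^BP_\pi^{-1}$. It remains to use $W^Q_{ij}=\max_kW^A_{ik}W^{\widetilde B}_{kj}$.
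\end{proof}

We refer to this representation as \emph{splitting the walk}, and we use the notation of Section~\ref{sec:amp} for it. The hypothesis of Theorem~\ref{thm:amp} will be supplied by the next lemma, which is proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:moments}
Fix an integer $p\ge2$. For every unit vector $x$ and every $T\ge0$,
\begin{align}
\E\norm{Q_Tx}_{2p}^{2p}&\le C\left(e^{-\psi(2p)t}+d^{1-p}\right),\label{eq:mom}\\
\E\Big(\norm{Q_Tx}_4^4-\frac3{d+2}\Big)^2&\le C\left(e^{-\psi(8)t}+d^{-3}\right),\label{eq:mom4}\\
\E\norm{Q_T^{\mathrm{par}}x}_{2p}^{2p}&\le C\left(2^{-T}+d^{-1}\right)^{p-1}.\label{eq:mompar}
\end{align}
Moreover, $C_0\psi(8)>2$.
\end{lemma}

The main estimate of this section says that, above the level $d^{-1/2}$, interference between paths is polynomially smaller than the first moment in \eqref{eq:first-moment}. Put $\Delta^Q_{ij}=\big||Q_{ij}|-W^Q_{ij}\big|$.

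\begin{proposition}\label{prop:single}
Fix $q\ge2$, $0<\eta\le1/8$, and $C'>0$. Let $\tau=d^{-1/2+2\eta}$. For large $d$, every walk $Q$ of length $T\le C'dL$ satisfies
\[
\E\sum_{i,j}(\Delta^Q_{ij}-\tau)_+^q\le Cd^{1-2\eta}m_T(q),\qquad \E[Q]_{2\tau}\le Cd\,m_T(q).
\]
\end{proposition}

\begin{proof}
For any $\tau>0$, the inequality $|Q_{ij}|>2\tau$ implies $|Q_{ij}|\le2W^Q_{ij}+2(\Delta^Q_{ij}-\tau)_+$. By \eqref{eq:first-moment}, the first estimate therefore implies the second at the same level $\tau$. We prove by induction on $n$ that the first estimate holds at the level $\tau_n=d^{-1/2+\eta}L^{3n}$ for all $T\le2^n\lfloor dL/8\rfloor$. A bounded number of steps then gives the proposition.

\medskip
\noindent\emph{Step 1: Short walks.} Fix a starting coordinate, and let $N_k$ be the number of coordinates that can be reached from it after $k$ updates. This number increases by one with conditional probability at most $2N_k/d$. Hence
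\begin{equation}\label{eq:cluster}
\E N_k(N_k+1)\le2(1+4/d)^k.
\end{equation}
A \emph{collision} is an update of two reachable coordinates. By \eqref{eq:cluster}, a collision occurs by time $T$ with probability at most $\sum_{k<T}\E N_k^2/d^2\le e^{4T/d}/(2d)$. Without one, there is at most one path to each coordinate, so the corresponding column of $\Delta^Q$ vanishes. In any case, the $q$th powers of the entries of that column sum to at most $2$. For $T\le dL/8$, it follows that
\[
\E\sum_{i,j}(\Delta_{ij}^Q)^q\le d^{1/2}\le2d^{3/4}m_T(q).
\]
This proves the case $n=0$.

\medskip
\noindent\emph{Step 2: Doubling the length.} Split the walk into two parts $A,B$ for which the estimates hold at a level $\tau=\tau_{n-1}$. For numbers $a,w,b,w'\in[0,v]$, put $e=(|a-w|-\tau)_+$ and $e'=(|b-w'|-\tau)_+$. Then
\[
|ab-ww'|\le(\tau+e)b+w(\tau+e')\le3\tau v+ew'+we'+ee'.
\]
We apply this to $|A_{ik}|$, $W^A_{ik}$, $|B_{\pi(k)j}|$, and $W^B_{\pi(k)j}$. Let $E_{ij}$ be the maximum over $k$ of $ew'+we'+ee'$. If $v$ bounds the moduli of all entries of $A,B,W^A,W^B$, then
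\begin{equation}\label{eq:ZW}
|Z_{ij}-W_{ij}|\le3\tau v+E_{ij},\qquad\E\sum_{i,j}E_{ij}^q\le Cd^{1-2\eta}m_T(q).
\end{equation}
The second bound follows from the estimates for $A$ and $B$, from \eqref{eq:first-moment}, and from the identity
\[
\E\sum_{i,j,k}X_{ik}Y_{\pi(k)j}=\frac1d\Big(\E\sum_{i,k}X_{ik}\Big)\Big(\E\sum_{l,j}Y_{lj}\Big),
\]
which holds when $X,Y,\pi$ are independent.

Next, apply Lemma~\ref{lem:jump} at the level $2\tau$, conditionally on $A$ and $B$. Since $m_T(q)\ge d^{-O(1)}$, a large enough $M$ gives
\[
\E\sum_{i,j}\left(\big||U_{ij}|-Z_{ij}\big|-2\tau L^2\right)_+^q\le Cd^{1-2\eta}m_T(q).
\]
Combine this with \eqref{eq:ZW} for $v=1$, and note that $3\tau+2\tau L^2\le\tau_n$. Lemma~\ref{lem:split} transfers the resulting estimate to $Q$.
\end{proof}

\section{The heaviest path}\label{sec:heaviest}

Throughout this section, $q>2$ is fixed and satisfies $g(q)>0$.

\subsection{The branching random walk}

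Start with one particle of weight $1$. At rate one, a particle of weight $w$ splits into two particles of weights $w|\cos\theta|$ and $w|\sin\theta|$, with an independent angle for each split. Let $Y_s$ be the largest weight at time $s$. For fixed $s$, consider the paths from one coordinate during $\lfloor sd/2\rfloor$ updates. With high probability there is no collision, and each reachable coordinate is updated at rate $1+o(1)$ on this time scale. Therefore their largest weight converges in law to $Y_s$.

Let $(S_s)$ be the compound Poisson process with jump measure
\[
\Pi=\E\left(|\cos\theta|^q\delta_{-\log|\cos\theta|}+|\sin\theta|^q\delta_{-\log|\sin\theta|}\right).
\]
It has mean $\psi'(q)s$ and variance $|\psi''(q)|s$. We recall the spinal decomposition \cite{Lyons,HH}. Give a tree with a marked particle of weight $w$ at time $s$ the density $e^{\psi(q)s}w^q$. This defines a probability measure. Under it, the weight along the marked line evolves as $e^{-S}$, and, given this line, the subtrees that leave it are independent copies of the original process, multiplied by their initial weights.

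The next lemma is a version of the known fact that first moments have the right order in the large deviation regime; compare \cite{Rouault}.

\begin{lemma}\label{lem:omega}
The limit $\omega(q)=\lim_{s\to\infty}e^{\psi(q)s}\E Y_s^q$ exists and is positive.
\end{lemma}

\begin{proof}
Summing over the particles at time $s'$ gives $\E Y_{s+s'}^q\le e^{-\psi(q)s'}\E Y_s^q$, so the limit exists. Since $Y_s^q\ge\sum w^{2q}/\sum w^q$, we have $e^{\psi(q)s}\E Y_s^q\ge\E^*(1/R)$, where $\E^*$ refers to the spinal measure and $R=e^{qS_s}\sum w^q$. Given the marked line, the mean of $R$ is at most
\[
1+\sum_{u\le s}e^{q(S_s-S_{u-})-\psi(q)(s-u)},
\]
where $u$ runs over the jump times. By time reversal, the sum is stochastically dominated by $\Xi=\sum_ue^{qS_u-\psi(q)u}$, taken over all jump times in $(0,\infty)$. This series converges almost surely, because $S_u/u\to\psi'(q)$ and $g(q)>0$. Jensen's inequality gives $\omega(q)\ge\E(1+\Xi)^{-1}>0$.
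\end{proof}

\subsection{Linearization}

Let $\beta_l(k)=\max_jW^{Q_k}_{lj}$ be the largest weight of a path that ends at $l$ at time $k$. Initially, all $\beta_l$ equal $1$. An update of the pair $(i,j)$ replaces $(\beta_i,\beta_j)$ by
\[
\left(\max\{|\cos\theta|\beta_i,|\sin\theta|\beta_j\},\ \max\{|\sin\theta|\beta_i,|\cos\theta|\beta_j\}\right).
\]
For a function $f$ on $(0,1]$, write
\[
\langle f\rangle_k=\sum_{l=1}^df(\beta_l(k)),\qquad
\cK f(y)=\Big(1-\frac2d\Big)f(y)+\frac2d\,\E\big(f(y|\cos\theta|)+f(y|\sin\theta|)\big).
\]
The operator $\cK$ is positive, and it multiplies the function $y^r$ by $m_1(r)$. We show that, after a short initial period, the maxima in the recursion can be replaced by this linear evolution. Set $n_0=\lfloor d(\log L)^2/2\rfloor$, and let $V$ have the common law of the variables $\beta_l(n_0)$.

\begin{lemma}\label{lem:linear}
Suppose that $2n/d=(1+o(1))L/(2g(q))$. There is $\eps>0$ such that the following hold.
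\begin{enumerate}
\item For each measurable $f$ with $0\le f(y)\le y^q$,
\[
\left|\langle f\rangle_n-d\,\E(\cK^{n-n_0}f)(V)\right|\le d\,m_n(q)L^{-2}
\]
with probability $1-o(1)$, where the $o(1)$ does not depend on $f$.
\item With high probability, $\max_l\beta_l(n)^q\le d^{1-\eps}m_n(q)$.
\item $\E V^q/m_{n_0}(q)\to\omega(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The drift.} Since $f(\max\{a,b\})=f(a)+f(b)-f(\min\{a,b\})$, we have
\[
\E\left[\langle f\rangle_{k+1}\mid\beta(k)\right]=\langle\cK f\rangle_k-D_k(f),
\]
where $D_k(f)\ge0$ for $f\ge0$. In particular, $\langle y^r\rangle_k/(d\,m_k(r))$ is a nonnegative supermartingale started at $1$, for every $r>0$.

The derivative of $\psi(r)/r$ at $q$ is negative. We can thus fix $r\in(q/2,q)$ with $\kappa=q\psi(r)/r-\psi(q)>0$. The $j$th largest coordinate of $\beta(k)$ is at most $(\langle y^r\rangle_k/j)^{1/r}$. Hence, for $0\le f\le y^q$,
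\begin{equation}\label{eq:drift}
D_k(f)\le\frac2{d(d-1)}\sum_{i\ne j}\min\{\beta_i(k),\beta_j(k)\}^q\le C\left(\frac{\langle y^r\rangle_k}d\right)^{q/r}.
\end{equation}
Also, $m_k(r)^{q/r}\le2m_k(q)e^{-2\kappa k/d}$ for $k\le n$.

\medskip
\noindent\emph{Step 2: The initial period.} Resampling one update changes $\beta(k)$ only at coordinates that can be reached from at most four coordinates through the later updates. The Efron--Stein inequality and \eqref{eq:cluster} give
\begin{equation}\label{eq:ES}
\Var\langle f\rangle_k\le Cke^{4k/d}\sup|f|^2\le d^{1+o(1)}\sup|f|^2\qquad\text{for }k\le n_0.
\end{equation}
In this range $m_k(r)=d^{-o(1)}$, so $\E(\langle y^r\rangle_k/d)^2\le2m_k(r)^2$. Put $e_k=\E\beta_1(k)^q/m_k(q)$. Since $q/r<2$, \eqref{eq:drift} yields $0\le e_k-e_{k+1}\le Cd^{-1}e^{-2\kappa k/d}$ for $k<n_0$. Therefore
\[
0\le e_{\lfloor sd/2\rfloor}-e_{n_0}\le Ce^{-\kappa s}
\]
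for fixed $s$. By transposition, $e_{\lfloor sd/2\rfloor}\to e^{\psi(q)s}\E Y_s^q$. Letting $s\to\infty$ proves (c).

\medskip
\noindent\emph{Step 3: The remaining period.} For fixed $b>1$,
\[
\frac{d\,m_n(bq)}{(d\,m_n(q))^b}=d^{\,1-b+(b\psi(q)-\psi(bq))/(2g(q))+o(1)}.
\]
The main term of the exponent vanishes at $b=1$ and has derivative $-1/2$ there. We may therefore fix $b\in(1,2)$ and $\eps>0$ such that, for large $d$,
\begin{equation}\label{eq:b}
d\max\{m_n(bq),m_n(q)^b\}\le\left(d^{1-2\eps}m_n(q)\right)^b.
\end{equation}
Since $\E\langle y^{bq}\rangle_n\le d\,m_n(bq)$, Markov's inequality gives (b).

For (a), set $f_k=\cK^{n-k}f$, so that $0\le f_k\le m_{n-k}(q)y^q$. Then
\[
\langle f\rangle_n=\langle f_{n_0}\rangle_{n_0}-\sum_{k=n_0}^{n-1}D_k(f_{k+1})+\sum_{k=n_0}^{n-1}X_k,
\]
where $X_k$ is the variable $\langle f_{k+1}\rangle_{k+1}-\langle f_{k+1}\rangle_k$ minus its conditional mean.

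By \eqref{eq:ES}, the first term is within $d^{2/3}m_n(q)$ of its mean $d\,\E f_{n_0}(V)$ with high probability. By the maximal inequality, $\langle y^r\rangle_k\le Ld\,m_k(r)$ for all $k$ with probability at least $1-1/L$. On this event, \eqref{eq:drift} bounds the second term by $CL^2e^{-\kappa(\log L)^2}d\,m_n(q)$.

Finally, if $(i,j)$ is the updated pair, then $|\langle f_{k+1}\rangle_{k+1}-\langle f_{k+1}\rangle_k|\le m_{n-k-1}(q)(\beta_i(k)^q+\beta_j(k)^q)$. Hence $\E|X_k|^b\le Cm_{n-k}(q)^bm_k(bq)$, and this bound is largest at $k=0$ or $k=n$. The von Bahr--Esseen inequality for martingale differences \cite{vBE} and \eqref{eq:b} give
\[
\E\Big|\sum_kX_k\Big|^b\le2\sum_k\E|X_k|^b\le CL\left(d^{1-2\eps}m_n(q)\right)^b.
\]
Thus all three errors are $o(d\,m_n(q)L^{-2})$ with high probability.
\end{proof}

\subsection{The limit law}

If $\nu$ is not arithmetic, set $\chi(x)=1/q$. If it is arithmetic with span $h$, set
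\[
\chi(x)=h\sum_{k\in\Z,\ kh\le x}e^{-q(x-kh)}.
\]
In the second case, $\chi$ is $h$-periodic and bounded above and below by positive constants.

\begin{proposition}\label{prop:poisson}
Suppose that $t=L/g(q)+o(\sqrt L)$. Let $u=u(d)$ be such that $\mu=d\,e^{-\psi(q)t}u^{-q}/\sqrt t$ stays bounded away from $0$ and $\infty$. Then
\[
\Pp\{H_T<u\}=\exp\left(-\frac{\omega(q)^2\chi(\log(1/u))}{\sqrt{2\pi|\psi''(q)|}}\,\mu\right)+o(1).
\]
\end{proposition}

\begin{proof}
Put $x=\log(1/u)$. The hypotheses give $x=\psi'(q)t+o(\sqrt t)$ and $d\,m_T(q)u^{-q}=O(\sqrt L)$. Split the walk into halves, and set $\beta'_k=\max_iW^A_{ik}$ and $\beta_l=\max_jW^B_{lj}$. These vectors are independent. Lemma~\ref{lem:linear} applies to both, by transposition in the case of $\beta'$. The event $H_T<u$ says that the graph of $\pi$ avoids
\[
\mathcal S=\{(k,l):\beta'_k\beta_l\ge u\}.
\]

\medskip
\noindent\emph{Step 1: The size of $\mathcal S$.} By Lemma~\ref{lem:linear}(a) for $f=y^q$, with high probability $\sum_k(\beta'_k)^q\le2d\,m_{T_1}(q)$, and likewise for $\beta$. Conditionally on $\beta'$, apply Lemma~\ref{lem:linear}(a) to $\beta$ and to a multiple of the function
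\[
y\longmapsto\#\{k:\beta'_ky\ge u\}\le2d\,m_{T_1}(q)u^{-q}y^q.
\]
Then apply it to $\beta'$ and to a multiple of
\[
y\longmapsto\E(\cK^{T_2-n_0}\one_{[u,1]})(yV)\le m_{T_2}(q)u^{-q}y^q.
\]
Each application changes $|\mathcal S|/d$ by $O(d\,m_T(q)u^{-q}L^{-2})=o(1)$. Since $\cK$ commutes with dilations, we obtain
\[
\frac{|\mathcal S|}d=d\,\E(\cK^{T'}\one_{[u,1]})(VV')+\oP(1),
\]
where $T'=T-2n_0$ and $V'$ is an independent copy of $V$.

\medskip
\noindent\emph{Step 2: Exponential tilting.} We have $\cK^{T'}f(y)=m_{T'}(q)\E[e^{qS'}f(ye^{-S'})]$, where $S'$ is a sum of $T'$ independent variables with law $((1-2/d)\delta_0+(2/d)\Pi)/m_1(q)$. By Poisson approximation of the number of nonzero summands, $S'$ is within $O(L/d)$ of $S_{t'}$ in total variation, where $t'=2T'/d$. Thus
\[
\frac{|\mathcal S|}d=d\,m_{T'}(q)u^{-q}\,\E\left[(VV')^qJ(x+\log VV')\right]+\oP(1),\qquad
J(v)=\E\left[e^{-q(v-S_{t'})};\,S_{t'}\le v\right].
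\]
We use the local limit theorems of Gnedenko and Stone; see \cite[Chapter~VII]{Petrov} and \cite{Stone}. They state that, uniformly over intervals of a fixed length, the probability that $S_{t'}$ lies in the interval is the matching Gaussian density times the measure of the interval, up to $o(t^{-1/2})$. The measure is $h$ times counting measure on $h\Z$ in the arithmetic case, and Lebesgue measure otherwise. Summing over short intervals gives, uniformly in $v$,
\[
\sqrt{2\pi|\psi''(q)|t'}\,J(v)=\chi(v)\exp\left(-\frac{(v-\psi'(q)t')^2}{2|\psi''(q)|t'}\right)+o(1).
\]
Since $V$ and $V'$ are path weights, $\chi(x+\log VV')=\chi(x)$. For the same reason,
\[
\E V^q\log(1/V)\le-m_{n_0}'(q)=O((\log L)^2)\,m_{n_0}(q).
\]
So the event $|\log VV'|>L^{1/4}$ contributes $o(m_{n_0}(q)^2)$ to $\E(VV')^q$. Off this event, the Gaussian factor at $v=x+\log VV'$ is $1-o(1)$. Lemma~\ref{lem:linear}(c) now yields
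\[
\frac{|\mathcal S|}d=\frac{\omega(q)^2\chi(x)}{\sqrt{2\pi|\psi''(q)|}}\,\mu+\oP(1).
\]

\medskip
\noindent\emph{Step 3: Poisson approximation.} By Lemma~\ref{lem:linear}(b), with high probability every row of $\mathcal S$ has at most
\[
u^{-q}\max_k(\beta'_k)^q\sum_l\beta_l^q=O(d^{1-\eps}\sqrt L)=o(d)
\]
cells, and so does every column. Given such $\beta,\beta'$, the $j$th factorial moment of $\#\{k:(k,\pi(k))\in\mathcal S\}$ equals $(|\mathcal S|/d)^j+o(1)$ for each fixed $j$. This count is therefore asymptotically Poisson, and it vanishes with probability $e^{-|\mathcal S|/d}+o(1)$.
\end{proof}

\begin{corollary}\label{cor:exponent}
If $t/L\to c<\infty$, then $H_T=d^{-\alpha(c)+\oP(1)}$.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq:first-moment}. For the lower bound, take $c'>\max\{c,1\}$ and $T'=\lfloor c'dL/2\rfloor$, and let $g(q)=1/c'$. Choose $u$ so that the parameter $\mu$ at time $T'$ is an arbitrarily large constant. Then $u=d^{-\alpha(c')+o(1)}$, and Proposition~\ref{prop:poisson} gives $H_T\ge H_{T'}\ge d^{-\alpha(c')-\oP(1)}$. Let $c'$ decrease to $\max\{c,1\}$.
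\end{proof}

\section{Coherence of ORA and the Kac walk}\label{sec:proofs}

By passing to subsequences, we may always assume that $t/L\to c\in[0,\infty]$. We begin by counting large terms. Let $c<\infty$, split the walk at any point, and fix $\kappa>0$. If $\norm A_\infty,\norm B_\infty\le d^{-\kappa}$, then both factors of a large term exceed $\tau_*d^\kappa$. Fix $\eta\le1/8$ with $0<2\eta<\kappa$, and let $\tau=d^{-1/2+2\eta}$. On the preceding event, $\Lambda\le d^{-1}\tau_*^{-q}[A]_{2\tau}[B]_{2\tau}$. Proposition~\ref{prop:single}, with the exponent $q$ that attains $\Gamma(c)$, gives
\begin{equation}\label{eq:Lambda}
\E\left[\Lambda;\ \norm A_\infty,\norm B_\infty\le d^{-\kappa}\right]\le C\tau_*^{-q}d\,m_T(q)\le d^{-\Gamma(c)+o(1)}.
\end{equation}
If $c=\infty$ and the walk is split into halves, then \eqref{eq:mom} gives $\E\Lambda\le Cd^{-1}\tau_*^{-2p}d^{4-2p}=Cd^{3-p}L^{8p}$ for every $p$. In this case $\E\Lambda$ is negligible.

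\subsection{All times and the cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:all-times}]
The second assertion follows from the first and Corollary~\ref{cor:exponent}. For the first, we distinguish three cases.

\medskip
\noindent\emph{Case 1: $c<1$.} By the coupon collector estimate, with high probability some coordinate has not been updated. Then $\norm{Q_T}_\infty=H_T=1$.

\medskip
\noindent\emph{Case 2: $1\le c<c_*$.} Fix $0<\eta\le1/8$ with $1/2-2\eta>\alpha(c)$. Choose $q$ with $1-c\psi(q)+q\alpha(c)<\eta$. If $c>1$, the maximizer in $\alpha(c)$ works, and if $c=1$, any large $q$ does. By Proposition~\ref{prop:single} and Markov's inequality,
\[
\Pp\left\{\norm{\Delta^{Q_T}}_\infty>d^{-1/2+2\eta}+d^{-\alpha(c)-\eta/(2q)}\right\}\le d^{-\eta/2+o(1)}.
\]
Corollary~\ref{cor:exponent} now shows that $\norm{\Delta^{Q_T}}_\infty$ and $\sqrt{L/d}$ are both $\oP(H_T)$.

\medskip
\noindent\emph{Case 3: $c_*\le c\le\infty$.} Split the walk into halves. By \eqref{eq:mom4}, transposition, and a union bound, the hypothesis of Theorem~\ref{thm:amp} fails with probability at most
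\[
Cd^{2+2\delta}\left(d^{-C_0\psi(8)+o(1)}+d^{-3}\right).
\]
Since $C_0\psi(8)>2$, this tends to zero for small $\delta$. In particular, $\norm A_\infty,\norm B_\infty\le d^{-1/8}$ with high probability. By \eqref{eq:first-moment} with $q=8$, the same holds for $W^A$ and $W^B$. Since $\Gamma\ge0$ on $[c_*,\infty)$, the estimates above show that $\Lambda\le d^{o(1)}$ with high probability.

Suppose that $c<\infty$. Proposition~\ref{prop:single} for $A$ and $B$ allows us to use \eqref{eq:ZW} with $q=q_*$, $\eta=1/20$, $\tau=d^{-2/5}$, and $v=d^{-1/8}$. Then $3\tau v=o(d^{-1/2})$, and
\[
\Pp\{\norm E_\infty>d^{-1/2}\}\le Cd^{1+q_*/2-2\eta}m_T(q_*)\le d^{-2\eta+o(1)}.
\]
Hence $\big|\norm Z_\infty-H_T\big|\le2d^{-1/2}$ with high probability. The same is true when $c=\infty$, because then $\norm Z_\infty$ and $H_T$ are both at most $d^{-1/2}$ with high probability. Theorem~\ref{thm:amp}, applied conditionally on $A$ and $B$, shows that with high probability
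\begin{equation}\label{eq:two-parts}
\norm{Q_T}_\infty=\max\left\{\norm G_\infty,\ H_T+\oP(\sqrt{L/d})\right\},
\end{equation}
where $G$ satisfies \eqref{eq:gumbel}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Suppose first that $s_d\to s$. Then $t=c_*L+O(\log L)$ and
\[
e^{-\psi(q_*)t}=(1+o(1))\,d^{-1-q_*/2}L^{(q_*+1)/2}e^{-2s\psi(q_*)}.
\]
Let $u=x\sqrt{L/d}$, with $x$ in a compact subset of $(0,\infty)$ and $u=\lfloor u\rfloor_\nu$. Proposition~\ref{prop:poisson} with $q=q_*$ gives
\[
\Pp\{H_T<u\}=\exp\left(-\kappa_*e^{-2s\psi(q_*)}x^{-q_*}\right)+o(1),
\]
where
\begin{equation}\label{eq:kappa}
\kappa_*=\frac{\omega(q_*)^2\chi(0)}{\sqrt{4\pi C_0|\psi''(q_*)|}}.
\end{equation}
Since $H_T=\lfloor H_T\rfloor_\nu$, part (c) follows from Theorem~\ref{thm:all-times}.

Recall that $H_T$ is nonincreasing in $T$. Comparing with fixed values of $s$, we find that $\sqrt{d/L}\,H_T$ tends in probability to $\infty$ if $s_d\to-\infty$, and to $0$ if $s_d\to+\infty$. In the first case, Theorem~\ref{thm:all-times} gives (a). In the second, \eqref{eq:two-parts} shows that $\norm{Q_T}_\infty=\norm G_\infty$ with high probability, which gives (b).
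\end{proof}

\subsection{Polynomial failure probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Let $P$ denote the probability in \eqref{eq:tails}.

\medskip
\noindent\emph{Step 1: The upper bound.} Suppose that $c>2C_M$ and $K>\sqrt{4+2M}$. For any splitting, \eqref{eq:variance} and Hoeffding's inequality give
\[
\Pp\{\norm G_\infty>K\sqrt{L/d}\}\le d^{2-K^2/2+o(1)}=o(d^{-M}).
\]
This settles the case $c=\infty$, where $\E\Lambda$ is negligible.

For $c<\infty$, we must choose where to split. Since $c-2\ge\Gamma(c)>M$, we can fix $\eps>0$ with $c-2-3\eps>M$. Fix integers $p\ge c+2$ and $n$ with $c\psi(2p)(1-1/n)>c-\eps$. Call a matrix \emph{flat} if its coherence is at most $d^{-\eps/(2p)}$. By \eqref{eq:mom}, a walk of length $T'\le T$ fails to be flat with probability $O(d^{1+\eps}e^{-2\psi(2p)T'/d})$.

Cut the walk into $n$ blocks of nearly equal length. Let $B_r$ be the product of the first $r$ blocks, and let $A_r$ be the product of the others. By Lemma~\ref{lem:split} and \eqref{eq:Lambda}, for each $r$,
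\[
\Pp\left\{\norm{Q_T}_\infty>K\sqrt{L/d},\ A_r\text{ and }B_r\text{ are flat}\right\}\le o(d^{-M})+d^{-\Gamma(c)+o(1)}=o(d^{-M}).
\]
Suppose that there is no $r$ for which both matrices are flat. The identity $B_0=A_n$ is not flat. Let $r\le n-1$ be the largest index for which $B_r$ is not flat. Then $A_{r+1}$ is not flat either. These two matrices are independent and together contain $n-1$ blocks. The probability that this happens for some $r$ is at most $d^{2-c+3\eps+o(1)}=o(d^{-M})$. Hence $P=o(d^{-M})$, which proves the first assertion.

\medskip
For the second assertion, let $c=2C$. If $c<c_*$, then $P\to1$ by Theorem~\ref{thm:cutoff}(a). Step 2 covers the range $c_*\le c<2C_M$, and Step 3 covers the case $c\ge2C_M$ and $K<\sqrt{4+2M}$.

\medskip
\noindent\emph{Step 2: One heavy path.} We show that $P\ge d^{-\Gamma(c)-o(1)}$ for $c\ge c_*$ and every $K$. The maximizer $q_c$ in $\Gamma(c)$ satisfies $c\psi'(q_c)=1/2$ and $cg(q_c)=1+\Gamma(c)$. Fix $q>q_c$, and set
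\[
a=c\psi'(q)<\frac12,\qquad c_1=\frac1{g(q)}\in(1,c).
\]
Fix $0<\eta\le1/8$ with $a<1/2-2\eta$, and then a small $\eps>0$.

By the spinal decomposition and the law of large numbers, the event $|\log Y_s+\psi'(q)s|>\eps s$ contributes $o(1)$ to $e^{\psi(q)s}\E Y_s^q$ as $s\to\infty$. By Lemma~\ref{lem:omega}, we can fix $s$ so large that
\[
\Pp\left\{Y_s\ge e^{-(\psi'(q)+\eps)s}\right\}\ge2e^{-(g(q)+2q\eps)s}.
\]
By Corollary~\ref{cor:exponent}, after $\lfloor c_1dL/2\rfloor$ updates there is, with high probability, a path of weight $d^{-c_1\psi'(q)-o(1)}$. Extend it through successive blocks of $\lfloor sd/2\rfloor$ updates until time $T$ is passed, always taking the heaviest continuation. The resulting factors are independent and converge in law to $Y_s$. For large $d$, each exceeds $e^{-(\psi'(q)+2\eps)s}$ with probability at least $e^{-(g(q)+2q\eps)s}$. There are $(c-c_1+o(1))L/s$ blocks, so
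\[
\Pp\left\{H_T\ge d^{-a-2c\eps}\right\}\ge d^{1-cg(q)-2cq\eps}
\]
for large $d$. On the other hand, for small $\eps$, Proposition~\ref{prop:single} gives
\[
\Pp\left\{\norm{\Delta^{Q_T}}_\infty>\tfrac12d^{-a-2c\eps}\right\}\le d^{1-cg(q)-2\eta+2cq\eps+o(1)}.
\]
When $\eps$ is small, the second probability is of smaller order than the first, and $a+2c\eps<1/2$. Thus $P\ge\frac12d^{1-cg(q)-2cq\eps}$ for large $d$. Let $\eps\to0$, and then $q\downarrow q_c$.

\medskip
\noindent\emph{Step 3: The Gaussian part.} Let $c>c_*$ and $K<\sqrt{4+2M}$. We may assume that $K>2$. Split the walk into halves. With high probability over $A,B,\pi$, the conclusion of Theorem~\ref{thm:amp}(a) holds, and by \eqref{eq:Lambda} there is no large term. Lemma~\ref{lem:gauss}(b) then gives $P\ge d^{2-K^2/2-o(1)}$, which exceeds $d^{-M}$ for large $d$.
\end{proof}

\section{Coherence of parallel ORA}\label{sec:parallel}

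In parallel ORA every path has weight $2^{-T/2}$. The obstruction is now that an entry is a sum of too few paths to have a Gaussian tail. We first describe the two halves of the walk near the threshold.

\begin{lemma}\label{lem:par}
Fix $0<\delta<1/10$. Let $B$ be a parallel ORA walk with $T'$ rounds, where $n=2^{T'}=d^{1/2+o(1)}$. With high probability, $\norm B_\infty\le64n^{-1/2}$, and there are sets $J_1,\ldots,J_d\subseteq[d]$ with the following properties.
\begin{enumerate}
\item Column $j$ has at most $nd^{-\delta/2}$ nonzero entries outside $J_j$.
\item For $l\in J_j$, we have $|B_{lj}|\in\{n^{-1/2},2n^{-1/2}\}$. The second value occurs in at most $d^{3\delta}$ columns, which we call exceptional.
\item $|J_j\cap J_{j'}|\le nd^{-\delta/2}$ for all but $d^{1+3\delta}$ pairs $(j,j')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a set of one or two coordinates. A collision is again a rotation of two reachable coordinates. Let $N_s$ be the number of collisions in the first $s\le T'$ rounds. If $m=o(d)$ coordinates are reachable, the number $X$ of collisions in the next round satisfies $\E\binom Xr\le(m^2/d)^r/r!$. After $s$ rounds, $m\le2^{s+1}$. Successive conditioning and the multinomial theorem give
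\begin{equation}\label{eq:collisions}
\Pp\{N_s\ge r\}\le\E\binom{N_s}r\le\frac{(2\cdot4^s/d)^r}{r!}.
\end{equation}

To bound $\norm B_\infty$, split $B$ into halves. By \eqref{eq:collisions}, with high probability each column of each half meets at most two collisions. A round multiplies the largest modulus in a column by at most $\sqrt2$, and by exactly $1/\sqrt2$ if it has no collision. So all terms of the product are at most $16n^{-1/2}$. The rows and columns of the halves have at most $d^{1/4+o(1)}$ nonzero entries. By Lemma~\ref{lem:perm}(b), with high probability no entry of the product has five nonzero terms.

Let $s_0=\lfloor\delta\log_2d\rfloor$. By \eqref{eq:collisions} and Markov's inequality, the following hold with high probability. Every single starting coordinate has $N_{s_0}\le1$, with equality for at most $d^{3\delta}$ of them. At most $d^{1+3\delta}$ pairs $(j,j')$ have $j=j'$ or $N_{s_0}\ge1$. Every starting set has $N_{T'}\le d^{\delta/4}$. Consequently, for every starting set, at most $nd^{-\delta/2}$ final coordinates descend from a collision after round $s_0$.

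Let $J_j$ be the support of column $j$ with these coordinates removed. This gives (a). The first collision turns two values of equal modulus into a zero and a value of twice the usual modulus, which gives (b). A coordinate that can be reached from both $j$ and $j'\neq j$ descends from a collision for the set $\{j,j'\}$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
We may assume that $T/\log_2d\to b\in[0,\infty]$. A column has at most $2^T$ nonzero entries, so $\norm{Q_T^{\mathrm{par}}}_\infty\ge2^{-T/2}$. This settles the case $b<1$. Otherwise, split the walk into halves. If $b>1$, then \eqref{eq:mompar} with large $p$ shows that $\norm A_\infty,\norm B_\infty\le d^{-1/4-\delta}$ with high probability, for some $\delta>0$. Then $U=G$, and Theorem~\ref{thm:amp}(a) applies.

It remains to treat $b=1$. Set $\lambda=2^T/d=d^{o(1)}$, and fix $0<\delta<1/10$. Condition on $A$ and $B$ such that Lemma~\ref{lem:par} holds for $A^{\mathsf T}$ and $B$, with sets $I_i$ and $J_j$ respectively. Define
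\[
X_{ij}=2^{T/2}\sum_{k\in I_i,\ \pi(k)\in J_j}\xi_kA_{ik}B_{\pi(k)j}.
\]
For each $(i,j)$, at most $2\lambda d^{1-\delta/2}$ cells outside $I_i\times J_j$ give a nonzero term. By Lemma~\ref{lem:perm}(b), with high probability $\pi$ hits only $O(1)$ of them for every $(i,j)$. Hence
\begin{equation}\label{eq:X}
\sqrt{\frac dL}\,\norm U_\infty=\frac{\norm X_\infty+O(1)}{\sqrt{\lambda L}}.
\end{equation}

\medskip
\noindent\emph{Step 1: The upper bound.} Let $\gamma>0$. Say that an entry has type $a=1$, $2$, or $4$ when none, one, or both of its row and column are exceptional. There are at most $2d^{e_a}$ entries of type $a$, where $e_1=2$, $e_2=1+3\delta$, and $e_4=6\delta$. Note that $ae_a\le2+6\delta$.

For an entry of type $a$, put $z_{kl}=2^{T/2}|A_{ik}B_{lj}|$ on $I_i\times J_j$, and $z_{kl}=0$ elsewhere. Then $z_{kl}\le a$ and $\sum z_{kl}^2\le\lambda d$. For $y>0$, set
\[
v_{kl}=\cosh(yz_{kl}/a)-1\le z_{kl}^2(\cosh y-1)/a^2.
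\]
Any $r\le|I_i|$ cells are all hit with probability at most $(d-|I_i|)^{-r}$. Expanding the product below therefore gives
\[
\E e^{yX_{ij}/a}=\E_\pi\prod_{k\in I_i}(1+v_{k\pi(k)})\le\exp\left(\frac{\sum v_{kl}}{d-|I_i|}\right)\le\exp\left((1+o(1))\frac{\lambda(\cosh y-1)}{a^2}\right).
\]
By Markov's inequality and a union bound, for any choice of $y=y(d)$, with high probability
\[
\norm X_\infty\le\frac{(2+10\delta)L+(1+o(1))\lambda(\cosh y-1)}y.
\]
Optimizing over $y$ bounds \eqref{eq:X} by $(1+5\delta)\varphi(\gamma)+o(1)$.

\medskip
\noindent\emph{Step 2: Comparison with a Poisson model.} Let $Y$ be the difference of two independent Poisson variables of mean $\lambda/2$, and put $p(x)=\Pp\{Y\ge x\}$. Let $x$ be an integer with
\begin{equation}\label{eq:x}
1\le x\le d^{o(1)},\qquad p(x)\ge d^{-2+7\delta}.
\end{equation}
We claim that $\norm X_\infty\ge x$ with high probability.

The identity $\Pp\{Y=k-1\}=\Pp\{Y=k+1\}+(2k/\lambda)\Pp\{Y=k\}$ shows that $p(k-1)\le(2+2x/\lambda)p(k)$ for all $k\le x$. Here $2+2x/\lambda=d^{o(1)}$. Consequently, if $N$ is Poisson with mean at most $d^{-\delta/3}$, then
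\begin{equation}\label{eq:stable}
\E\,p(x-N)^j=(1+o(1))\,p(x)^j\qquad\text{for }j=1,2.
\end{equation}
The same holds for any parameter $\lambda'=\lambda(1-O(d^{-\delta/2}))$ with $\lambda'\le\lambda$. Passing from $\lambda'$ to $\lambda$ adds an independent variable whose modulus is bounded by such an $N$. Thus replacing $\lambda$ by $\lambda'$ changes $p(x)$ only by a factor $1+o(1)$.

We use only the entries of type $1$. For these, $X_{ij}$ is a sum of independent signs, one for each point of the graph of $\pi$ in $I_i\times J_j$. Since rows and columns have norm one, Lemma~\ref{lem:par} shows that $|I_i||J_j|/d$ is a parameter $\lambda'$ as above.

Let $I,J\subseteq[d]$ have size $d^{1/2+o(1)}$. By Lemma~\ref{lem:perm}(b), the event that the graph of $\pi$ has more than $d^{1/10}$ points in $I\times J$ is negligible. Its intersection with $I\times J$ equals a given partial matching of size $m\le d^{1/10}$ with probability
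\[
\frac{(d-|J|)_{|I|-m}}{(d)_{|I|}}=(1+o(1))\,d^{-m}e^{-|I||J|/d}.
\]
Up to the factor $1+o(1)$, this is the probability of the same configuration when each cell receives an independent Poisson number of points with mean $1/d$. The number of these partial matchings is $(1+o(1))(|I||J|)^m/m!$. Taking $I=I_i$ and $J=J_j$, we obtain $\Pp\{X_{ij}\ge x\}=(1+o(1))p(x)$.

By Lemma~\ref{lem:par}(c), for all but $d^{2+6\delta}$ pairs of entries, the two rectangles share at most $\lambda d^{1-\delta/2}$ cells. For such a pair, use the comparison with $I=I_i\cup I_{i'}$ and $J=J_j\cup J_{j'}$. In the Poisson model, with an independent sign on each point, the overlap and the two remaining parts of the rectangles are independent. Hence \eqref{eq:stable} gives
\[
\Pp\{X_{ij}\ge x,\ X_{i'j'}\ge x\}\le(1+o(1))p(x)^2.
\]
The number of entries of type $1$ with $X_{ij}\ge x$ therefore has mean $(1+o(1))d^2p(x)$ and second moment at most $(1+o(1))d^4p(x)^2+2d^{2+6\delta}p(x)$. The claim follows from \eqref{eq:x} and Chebyshev's inequality.

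\medskip
\noindent\emph{Step 3: The lower bound.} If $\gamma>0$, take $x=\lceil(1-4\delta)\varphi(\gamma)\sqrt{\lambda L}\rceil$. We use Cram\'er's theorem when $\gamma<\infty$, and its moderate deviation form when $\gamma=\infty$; see \cite[Sections~2.2 and~3.7]{DZ}. Together with the definition of $\varphi$, they give
\[
-\log p(x)=(1+o(1))\sup_{y>0}\left(yx-\lambda(\cosh y-1)\right)\le(2-8\delta+o(1))L.
\]
So \eqref{eq:x} holds, and \eqref{eq:X} is at least $(1-4\delta)\varphi(\gamma)-o(1)$ with high probability. Letting $\delta\to0$ proves the theorem for $\gamma>0$.

If $\gamma=0$, take $x=\lceil K(1+\sqrt{\lambda L})\rceil$ for a large constant $K$. Then $p(x)\ge e^{-\lambda}(\lambda/(2x))^x$. If $\lambda L\le1$, then $x\log(2x/\lambda)=O(\log(2/\lambda))=o(L)$. Otherwise, $x\log(2x/\lambda)=O(\sqrt{\lambda L}\log(L/\lambda))=o(L)$. Thus $p(x)=d^{-o(1)}$, and \eqref{eq:x} holds. Once $K$ exceeds the implicit constant in \eqref{eq:X}, that quantity is at least $K$ with high probability. Since $K$ is arbitrary, the proof is complete.
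\end{proof}

\appendix

\section{Moments of the walks}\label{app:moments}

The recursions below are of the kind used in \cite[Section~4]{JPSSS} and \cite[Appendix~C]{Chiclana}. Here we need to keep their exact decay rates.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Write $N_p=\norm x_{2p}^{2p}$ for the current unit vector $x$, and $N_p'$ for the value after one more update. Averaging over the two orders of the pair $\{i,j\}$ cancels the odd powers of $x_i$ and $x_j$. The expected new contribution of the pair is then
\[
(1-\psi(2p))(x_i^{2p}+x_j^{2p})+O\left(x_i^2x_j^{2p-2}+x_i^{2p-2}x_j^2\right).
\]
It follows that
\[
\E[N_p'\mid x]\le m_1(2p)N_p+Cd^{-2}N_{p-1}.
\]
We have $N_1=1$, and $\psi$ is strictly increasing. Induction on $p$ and summation of geometric series give
\[
\E\norm{Q_Tx}_{2p}^{2p}\le C\sum_{r=1}^pd^{r-p}m_T(2r)\le C\sum_{r=1}^pd^{r-p}e^{-\psi(2r)t}.
\]
The last summand is log-convex in $r$, so it is largest at $r=1$ or $r=p$. This proves \eqref{eq:mom}. For a parallel round, the same computation gives $\E[N_p'\mid x]\le2^{1-p}N_p+Cd^{-1}N_{p-1}$. The resulting bound is $C\sum_{r=1}^pd^{r-p}2^{(1-r)T}$, which proves \eqref{eq:mompar}.

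For $p=2$, the expected new contribution of the pair is exactly $(1-\psi(4))(x_i^4+x_j^4)+6\psi(4)x_i^2x_j^2$. With $D=N_2-3/(d+2)$, this gives
\[
\E[D'-D\mid x]=-\frac{2\psi(4)}d\cdot\frac{d+2}{d-1}\,D.
\]
Also, $|D'-D|\le(x_i^2+x_j^2)^2$. Hence
\[
\E[(D')^2\mid x]\le\Big(1-\frac{4\psi(4)}d\Big)D^2+\frac Cd\,N_4.
\]
Put $v=\cos^2\theta\sin^2\theta\in(0,1/4]$ and $\sigma=\E v$. Then
\[
\psi(4)=2\sigma,\qquad\psi(6)=3\sigma,\qquad\frac{7\sigma}2\le\psi(8)=4\sigma-2\E v^2<4\sigma.
\]
In particular, $2\psi(4)>\psi(8)$. Iterating the recursion for $D^2$ and using \eqref{eq:mom} with $p=4$ proves \eqref{eq:mom4}.

The inequality $C_0\psi(8)>2$ follows once we show that $\psi(q)<(q+2)\psi(8)/8$ for every $q\ge2$. A concave function lies below the extension of each of its chords. For $q\ge8$, the inequality $\psi(6)/6>\psi(8)/8$ therefore gives $\psi(q)\le q\psi(8)/8$. For $q\in[2,4]\cup[6,8]$, the chord over $[4,6]$ gives $\psi(q)\le q\sigma/2\le\frac25(q+2)\sigma$. For $q\in[4,6]$, the chord over $[6,8]$ gives $\psi(q)\le(q+6)\sigma/4\le\frac5{12}(q+2)\sigma$. The last two bounds are smaller than $\frac7{16}(q+2)\sigma\le(q+2)\psi(8)/8$.
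\end{proof}

\end{document}
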